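\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\sExt}{\mathsf{sExt}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Com}{\mathsf{Com}}
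\newcommand{\LRE}{\mathsf{LRE}}

\begin{document}

\title{A Simple Construction of Leakage-Resilient Extractors\\against Number-on-Forehead Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that three out of $N$ independent $n$-bit sources have polylogarithmic min-entropy, and nobody knows which three. How much machinery does it take to extract from them with low error? Chattopadhyay and Goodman (2025) gave the first explicit solution, by building a three-source leakage-resilient extractor (LRE) against number-on-forehead (NOF) protocols. Their proof passes through a new kind of non-malleable extractor, and it rests on the low-error two-source condenser of Ben-Aroya, Cohen, Doron and Ta-Shma.

We give a short proof of both results at full strength, in which the only black box is a seeded extractor. Two of the sources elect a small committee of seeds by the lightest bin rule. We apply each elected seed to the remaining source and XOR the results. Two applications of Cauchy--Schwarz trade the leakage for three rival committees, and it remains to find one good member who sits on none of them.
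\end{abstract}

\section{Introduction}

Algorithms and cryptographic protocols are designed for uniform bits, while physical sources offer bits that are merely hard to guess. This unpredictability is measured by the \emph{min-entropy} $H_\infty(\X):=\min_x\log(1/\Pr[\X=x])$, and an extractor converts it into uniformity.

\begin{definition}[Randomness extractor]
An \emph{extractor} with error $\eps$ for a family of sources is a function $\Ext$ with values in $\zo^m$ such that $\Ext(\X)$ is within statistical distance $\eps$ of uniform for each $\X$ in the family.
\end{definition}

\subsubsection*{Independent and adversarial sources}

No function extracts from every single source of high min-entropy. With three independent sources, however, Li's extractor \cite{Li15} handles polylogarithmic min-entropy $k$ with error $2^{-k^{\Omega(1)}}$. Chattopadhyay, Goodman, Goyal and Li \cite{CGGL20} proposed a harder model, in which some sources fail without notice.

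\begin{definition}[Adversarial source]
An \emph{$(N,K,n,k)$-adversarial source} is a sequence of $N$ independent $n$-bit sources, at least $K$ of which have min-entropy at least $k$.
\end{definition}

\subsubsection*{Prior constructions}

For polylogarithmic $k$ and low error, the first extractors needed about $\sqrt N$ good sources \cite{CGGL20}, and later ones needed $N^{0.01}$ \cite{CG21}. Chattopadhyay and Goodman \cite{CG25} reached $K=3$. To do so, they built a three-source extractor that withstands number-on-forehead leakage, answering a question from \cite{KMS19,CGG20}. As far as we know, theirs is the only proof of either result. The recent low-error two-source extractors of Doron and Goodman \cite{DG26} and of Li \cite{Li26} need min-entropy at least $n^{\Omega(1)}$, so they do not cover this range.

The proof in \cite{CG25} has several layers. It reduces leakage resilience to a weak form of non-malleability. It obtains that property by feeding a two-source condenser \cite{BCDT19} into a function that is already hard for communication protocols \cite{FG13}, with further lemmas to make the condenser strong, to reverse dependencies, and to tolerate missing entropy. The condenser is a substantial theorem in itself, built from non-malleable extractors, samplers and entropy-resilient functions. So we ask:
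\begin{center}
Is there a short proof that starts from seeded extractors alone?
\end{center}

\subsection{Our results}

We give such a proof for both main theorems of \cite{CG25}. They are stated there for min-entropy $k\geq\log^Cn$, with $k^\gamma$ in place of our $k^{1/5}$, for unspecified constants $C,\gamma>0$.\footnote{Throughout, $k\leq n$, and $n$ exceeds a universal constant. Smaller $n\geq3$ can be absorbed by increasing $C$ until $\log^Cn>n$.}

\subsubsection*{Extractors for adversarial sources}

\begin{theorem}[Extractors for adversarial sources]\label{thm:adv}
Let $N\geq3$, $k\geq\log^6n$ and $m=\lceil k^{1/5}\rceil$. There is an explicit extractor $\Ext:(\zo^n)^N\to\zo^m$ for $(N,3,n,k)$-adversarial sources with error $2^{-m}$.
\end{theorem}

\subsubsection*{Leakage-resilient extractors against number-on-forehead protocols}

The output of an LRE must look uniform even to someone who overhears a short conversation among parties who each see all sources but one (Definition~\ref{def:lre}).

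\begin{theorem}[LREs against NOFs]\label{thm:lre}
Let $k\geq\log^6n$ and $m=\lceil k^{1/5}\rceil$. There is an explicit three-source LRE for min-entropy $k$, with output length $m$ and error $2^{-m}$, against NOF protocols with $m$ bits of communication.
\end{theorem}

We also recover the version for any number of parties (Theorem~\ref{thm:general}). The construction is
\[
\LRE(x,y,z)=\bigoplus_{i\in\Com(x,z)}R_i(y,z).
\]
Here $z$ selects polynomially many seeds, and the \emph{row} $R_i(y,z)$ is extracted from $y$ using the $i$th seed. The rows $R_i(x,z)$ of the other source throw the indices $i$ into bins, and the \emph{committee} $\Com(x,z)$ is the lightest bin. Most rows are good, meaning that they stay uniform given any few rows with other indices. Cauchy--Schwarz removes the leakage and leaves an XOR over four committees. With high probability some good index lies in exactly one of them, and its row makes the whole XOR unbiased.

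Most of the ingredients have a history.
\begin{itemize}
\item The lightest bin rule is Feige's \cite{Fei99}. Li \cite{Li13,Li15} brought it to extractors, and his three-source extractor, which combines it with sampling and alternating extraction, is the closest ancestor of ours. For samplable sources, Ball et al.\ \cite[Section 14]{BCGSZ26} also use a correlation breaker twice, once to assign bins and once to extract from a lightest bin. Our treatment of good seeds follows Chattopadhyay and Zuckerman \cite{CZ19}.
\item The rows come from a correlation breaker with advice \cite{Coh15,CGL16}. We build one from scratch by alternating extraction \cite{DP07}, letting each advice bit choose between a short and a long block of the seed. This replaces the usual flip-flop gadget. The induction uses the independence-merging idea of \cite{CS16,CL16,CGL21}.
\item The Cauchy--Schwarz step is due to Babai, Nisan and Szegedy \cite{BNS92}, and \cite{CG25} also applies it to weak sources. The XOR over triples that gives Theorem~\ref{thm:adv} is from \cite{CGGL20,CG25}.
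\end{itemize}
Our main observation is that the XOR over a lightest bin already resists NOF leakage. This removes the need for a two-source condenser, for an auxiliary hard function, and for the lemmas that join the two.

\subsubsection*{Organization}

Section~\ref{sec:prelims} collects standard facts. Section~\ref{sec:reduction} turns a correlation breaker into an LRE, and Section~\ref{sec:cb} builds the correlation breaker. Section~\ref{sec:together} sets the parameters and derives the theorems.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Random variables are bold, $\U_m$ is uniform on $\zo^m$, and logarithms have base $2$. \emph{Explicit} means computable in polynomial time. A \emph{character} of $\zo^m$ is a map $\chi(v)=(-1)^{\langle u,v\rangle}$, and it is \emph{nontrivial} if $u\neq0$.

\subsection{Probability}

We write $|\X-\Y|$ for statistical distance. An $m$-bit variable $\V$ is \emph{$\eps$-uniform given $\T$} if
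\[
|(\V,\T)-(\U_m,\T)|=\E_{\tau\sim\T}\,|(\V\mid\T=\tau)-\U_m|\leq\eps,
\]
where $\U_m$ is independent of $\T$. This remains true if $\T$ is replaced by a function of $\T$.

\begin{fact}[Chain rule]\label{fact:chain}
If $\T$ takes at most $2^b$ values, then $H_\infty(\X\mid\T=\tau)\geq H_\infty(\X)-b-r$ except with probability $2^{-r}$ over $\tau\sim\T$.
\end{fact}
\begin{proof}
The bound holds when $\Pr[\T=\tau]\geq2^{-b-r}$, and the other values have total mass at most $2^{-r}$.
\end{proof}

\begin{fact}[XOR lemma]\label{fact:xor}
Let $\V$ have $m$ bits and $\T$ have $\mu\geq0$ bits. If $|\E[\chi(\V)1_{\T=\tau}]|\leq\Delta$ for all $\tau$ and all nontrivial $\chi$, then $\V$ is $2^{m+\mu}\Delta$-uniform given $\T$.
\end{fact}
\begin{proof}
We have $\Pr[\V=v,\T=\tau]-2^{-m}\Pr[\T=\tau]=2^{-m}\sum_{\chi\neq1}\chi(v)\E[\chi(\V)1_{\T=\tau}]$. This is at most $\Delta$ in absolute value. Sum over $v$ and $\tau$.
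\end{proof}

\subsection{Seeded extractors}

Our one black box is the strong seeded extractor of Guruswami, Umans and Vadhan.

\begin{theorem}[Seeded extractors \cite{GUV09}]\label{thm:guv}
There is a constant $c\geq1$ with the following property. For $0<\eps<1/2$ and integers $d,m\geq c\log(n/\eps)$ with $2m\leq n$, there is an explicit $\sExt:\zo^n\times\zo^d\to\zo^m$ such that $\E_{s\sim\U_d}|\sExt(\X,s)-\U_m|\leq\eps$ whenever $H_\infty(\X)\geq2m$.
\end{theorem}

The letter $c$ denotes this constant from now on.

\subsection{Communication complexity}

In an \emph{NOF protocol} on inputs $x_1,\dots,x_N$, party $j$ sees every input except $x_j$. The parties broadcast bits one at a time, and the bits sent so far determine who speaks next.

\begin{definition}[LREs against NOFs]\label{def:lre}
A function $f:(\zo^n)^N\to\zo^m$ is an \emph{LRE} for min-entropy $k$ with error $\eps$ against $\mu$ bits of communication if $f(\X)$ is $\eps$-uniform given the transcript $\Pi(\X)$, for every $\mu$-bit NOF protocol $\Pi$ and every sequence $\X$ of $N$ independent sources of min-entropy at least $k$.
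\end{definition}

We say that $f$ has \emph{discrepancy at most $\Delta$ at min-entropy $k$} if
\[
|\E[\chi(f(\X))\,g_1(\X)\cdots g_N(\X)]|\leq\Delta
\]
for all such $\X$, all nontrivial $\chi$, and all $[-1,1]$-valued $g_1,\dots,g_N$ such that $g_j$ ignores $x_j$. Truncating the output preserves this bound.

\begin{fact}[Discrepancy suffices]\label{fact:disc}
Such an $f$ is an LRE for min-entropy $k$ with error $2^{m+\mu}\Delta$ against $\mu$ bits of communication.
\end{fact}
\begin{proof}
Fix a transcript $\tau$. Let $g_j(x)\in\zo$ indicate that each bit of party $j$ in $\tau$ is the one that she would send after the preceding bits. Then $g_j$ ignores $x_j$ and $1_{\Pi(x)=\tau}=\prod_jg_j(x)$. Apply Fact~\ref{fact:xor}.
\end{proof}

\begin{fact}[Repeated Cauchy--Schwarz \cite{BNS92}]\label{fact:cs}
Let $\W,\V_1,\dots,\V_r$ be independent. Let $G,g_1,\dots,g_r$ be $[-1,1]$-valued functions of them, where $g_j$ ignores $\V_j$. Then, with independent copies $\V_j^0,\V_j^1$ of each $\V_j$,
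\[
|\E[G\,g_1\cdots g_r]|^{2^r}\leq\E\prod_{\sigma\in\zo^r}G(\W,\V_1^{\sigma_1},\dots,\V_r^{\sigma_r}).
\]
\end{fact}
\begin{proof}
Since $g_r$ ignores $\V_r$, we have $|\E[Gg_1\cdots g_r]|^2\leq\E[(\E_{\V_r}[Gg_1\cdots g_{r-1}])^2]$. Expand the square using $\V_r^0,\V_r^1$, absorb these two variables into $\W$, and induct on $r$.
\end{proof}

\section{A reduction from leakage-resilient extractors to correlation breakers}\label{sec:reduction}

A correlation breaker is a seeded extractor with an extra input, which we call the index. Its output stays uniform given a few outputs with other indices, however their seeds were chosen.

\begin{definition}[Correlation breakers]\label{def:cb}
A function $\CB:\zo^n\times\zo^d\times\zo^a\to\zo^\ell$ is a \emph{$t$-correlation breaker} for min-entropy $\kappa$ with error $\eta$ if
\[
\CB(\X,\bS,i)\ \text{ is $\eta$-uniform given }\ \bS\ \text{ and }\ \big(\CB(\X,\phi_h(\bS),i_h)\big)_{h=1}^t
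\]
whenever $H_\infty(\X)\geq\kappa$, the seed $\bS$ is uniform and independent of $\X$, the indices $i_1,\dots,i_t$ all differ from $i$, and $\phi_1,\dots,\phi_t:\zo^d\to\zo^d$ are arbitrary.
\end{definition}

Set $a:=\lceil c\log(16n)\rceil$, so that the number of indices $D:=2^a$ satisfies $16n\leq D\leq n^{O(1)}$. Let $w\geq10a$ be a power of two, and set $t:=4w$. Suppose that $\CB$ has lengths satisfying $2aw\leq\ell\leq d\leq k/4$. Take $\Samp:\zo^n\times\zo^a\to\zo^d$ from Theorem~\ref{thm:guv} with error $1/16$, and define the rows
\[
R_i(x,z):=\CB(x,\Samp(z,i),i),\qquad i\in\zo^a.
\]
Put each index $i$ in the bin named by the first $\log(D/w)$ bits of $R_i(x,z)$. Let $\Com(x,z)$ be the set of indices in the least populated of these $D/w$ bins, breaking ties lexicographically. Then $|\Com(x,z)|\leq w$ on every input.

\begin{lemma}[Correlation breakers $\implies$ LREs against NOFs]\label{lem:reduction}
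In this setting, let $\CB$ be a $t$-correlation breaker for min-entropy $k/2$ with error $D^{-4t}$. Then
\[
\LRE(x,y,z):=\bigoplus_{i\in\Com(x,z)}R_i(y,z)
\]
has discrepancy at most $2^{-w/10}$ at min-entropy $k$.
\end{lemma}

\begin{proof}
Let $\X,\Y,\Z$ be independent sources of min-entropy at least $k$, and put $\delta:=D^{-2t}$.

\paragraph{Phase I: Finding good rows.}
Let $\W$ be any $n$-bit source of min-entropy at least $k/2$. Call a pair $(s,i)$ \emph{good for $\W$} if $\CB(\W,s,i)$ is $\delta$-uniform given $(\CB(\W,s_h,i_h))_{h=1}^t$, for all seeds $s_1,\dots,s_t$ and all indices $i_1,\dots,i_t\neq i$. The same bound then holds given fewer than $t$ such values.

Fix $i,i_1,\dots,i_t$, and let $\phi_1(s),\dots,\phi_t(s)$ be the seeds that maximize the distance for $s$. By Definition~\ref{def:cb} and Markov's inequality, this distance exceeds $\delta$ for at most a $D^{-2t}$ fraction of the seeds $s$. A union bound over $i_1,\dots,i_t$ shows that at most a $D^{-t}\leq1/16$ fraction of all pairs are bad.

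Call an index $i$ \emph{good for $(\W,z)$} if $(\Samp(z,i),i)$ is good for $\W$. Fewer than $2^{k/2}$ strings $z$ have more than $D/8$ bad indices. Otherwise a uniformly random such $z$ would have min-entropy at least $2d$, and yet $(\Samp(z,i),i)$ for uniform $i$ would be bad with probability above $1/16+1/16$, contradicting the choice of $\Samp$. Hence
\begin{equation}\label{eq:good}
\Pr_{z\sim\Z}[\text{more than $D/8$ indices are bad for $(\W,z)$}]\leq2^{-k/2}.
\end{equation}

\paragraph{Phase II: Electing a good row.}
Fix $\W$, $z$, and any set $I$ of $D/2$ indices that are good for $(\W,z)$. We claim that
\begin{equation}\label{eq:hit}
\Pr[\Com(\W,z)\cap I=\emptyset]\leq2^{-w/2}.
\end{equation}
It suffices to bound the probability that \emph{some} bin misses $I$. Fix a bin and let $p:=w/D$. For $J\subseteq I$ with $|J|\leq t$, replacing one row at a time shows that $(R_i(\W,z))_{i\in J}$ is within $t\delta$ of uniform. So all of $J$ lands in the bin with probability $p^{|J|}\pm t\delta$. There are at most $D^t$ such sets $J$. Inclusion--exclusion, truncated at the even level $t$, gives
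\[
\Pr[\text{the bin misses }I]\leq\sum_{j=0}^t\binom{D/2}{j}(-p)^j+D^tt\delta
\leq(1-p)^{D/2}+\binom{D/2}{t}p^t+tD^{-t}.
\]
The second step uses inclusion--exclusion for independent events, truncated at the odd level $t-1$. The three terms are at most $e^{-w/2}$, $(e/8)^t$ and $2^{-t}$, so their sum is at most $2e^{-w/2}$. There are at most $D\leq2^{w/10}$ bins, and $w\geq40$, so a union bound gives \eqref{eq:hit}.

\paragraph{Phase III: Removing the leakage.}
Let $F:=\chi(\LRE)$ for a nontrivial character $\chi$, and let
\[
\Delta:=|\E[F(\X,\Y,\Z)\,g_1(\Y,\Z)\,g_2(\X,\Z)\,g_3(\X,\Y)]|,
\]
where $|g_j|\leq1$. Apply Fact~\ref{fact:cs} to $G=Fg_2$, duplicating $\X$ and $\Z$. Since $g_2$ ignores $\Y$, we get
\[
\Delta^4\leq\E_{x,x'\sim\X,\ z,z'\sim\Z}\Big|\E_\Y\big[F(x,\Y,z)F(x,\Y,z')F(x',\Y,z)F(x',\Y,z')\big]\Big|.
\]
Call $(x,x',z,z')$ \emph{isolating} if some $i\in\Com(x,z)$ is good for $(\Y,z)$ and lies in none of $\Com(x,z')$, $\Com(x',z)$ and $\Com(x',z')$. In that case the product above is $\chi(R_i(\Y,z))$ times fewer than $4w=t$ factors $\chi(\CB(\Y,s_h,i_h))$ with $i_h\neq i$. As $i$ is good, the inner expectation has absolute value at most $2\delta$.

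To see that almost every tuple is isolating, reveal it in three steps.
\begin{enumerate}
\item Reveal $x'$, $z'$ and the set $\Com(\X,z')$, and let $\W$ be $\X$ conditioned on this set. The set has at most $(D+1)^w\leq2^{k/4}$ possible values. By Fact~\ref{fact:chain}, $H_\infty(\W)\geq k/2$ except with probability $2^{-k/4}$.
\item Reveal $z$, which is independent of everything so far. By \eqref{eq:good}, except with probability $2\cdot2^{-k/2}$, at least $3D/4$ indices are good for both $(\W,z)$ and $(\Y,z)$. The three rival committees are now fixed, and they cover at most $3w\leq D/4$ indices. Choose a set $I$ of $D/2$ indices outside them that are good for both.
\item Reveal $x\sim\W$. By \eqref{eq:hit}, $\Com(x,z)$ meets $I$ except with probability $2^{-w/2}$. If it does, the tuple is isolating.
\end{enumerate}
Therefore $\Delta^4\leq2\delta+2^{-k/4}+2\cdot2^{-k/2}+2^{-w/2}\leq2\cdot2^{-w/2}$, and so $\Delta\leq2^{-w/10}$.
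\end{proof}

\section{An explicit construction of correlation breakers}\label{sec:cb}

It remains to supply the correlation breaker.

\begin{lemma}[Explicit correlation breakers]\label{lem:cb}
For integers $a,t\geq1$ and $0<\eta<1$, put
\[
\eps:=\frac{\eta}{8a+2},\qquad \ell:=\lceil c\log(n/\eps)\rceil,\qquad L:=(t+1)(4a+2)\ell+3\ell,\qquad d:=\ell+(t+2)L.
\]
If $d\leq n$, there is an explicit $t$-correlation breaker $\CB:\zo^n\times\zo^d\times\zo^a\to\zo^\ell$ for min-entropy $L$ with error $\eta$.
\end{lemma}

Take $\sExt:\zo^n\times\zo^\ell\to\zo^\ell$ from Theorem~\ref{thm:guv} with error $\eps$, and pad shorter sources with zeros. We first record the standard step of alternating extraction.

\begin{lemma}[One step]\label{lem:step}
Let $\A,\B$ be independent conditioned on each value of $\T$. Let $\M$ be an $\ell$-bit function of $(\A,\T)$ that is $\rho$-uniform given $\T$. Let $\W,\Q$ be functions of $(\B,\T)$, where $\W$ has at most $n$ bits and $(\T,\Q)$ has at most $H_\infty(\W)-3\ell$ bits. Then $\sExt(\W,\M)$ is $(\rho+2\eps)$-uniform given $(\A,\T,\Q)$.
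\end{lemma}
\begin{proof}
Let $\psi(\tau,q,v):=|\sExt((\W\mid\T=\tau,\Q=q),v)-\U_\ell|\in[0,1]$. Given $\T$, the variable $\A$ is independent of $(\W,\Q)$. Hence the distance that we must bound equals $\E[\psi(\T,\Q,\M)]$, and $\M$ is $\rho$-uniform given $(\T,\Q)$. So the distance is at most $\rho+\E[\psi(\T,\Q,\U_\ell)]$. By Fact~\ref{fact:chain}, fixing $(\T,\Q)$ leaves $\W$ with min-entropy at least $2\ell$ except with probability $2^{-\ell}\leq\eps$. The last expectation is therefore at most $2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cb}]
Split the seed $s$ into a first message $m_0$ of $\ell$ bits, a \emph{short block} $s^0$ of $L$ bits, and a \emph{long block} $s^1$ of $(t+1)L$ bits. For an index $i$ with bits $b_1,\dots,b_a$, form the list
\[
(u_1,\dots,u_{4a+1}):=(x,\ s^{b_1},\ x,\ s^{1-b_1},\ \dots,\ x,\ s^{b_a},\ x,\ s^{1-b_a},\ x).
\]
At step $j$, compute the message $m_j:=\sExt(u_j,m_{j-1})$. The output is $\CB(x,s,i):=m_{4a+1}$.

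In the setting of Definition~\ref{def:cb}, call the computation on $(\X,\bS,i)$ the \emph{main run}, and denote its messages by $\M_j$. Call the other $t$ computations \emph{rivals}. A rival is \emph{beaten} from the first step at which it reads its short block while the main run reads its long block. Its index differs from $i$ in some bit, so every rival is beaten by step $4a$.

Think of all runs as one conversation, in which a player holding $\bS$ speaks at even steps and a player holding $\X$ speaks at odd steps. Let $\T_j$ consist of all messages of all runs before step $j$, together with the step-$j$ messages of the rivals beaten by step $j$. Each message in $\T_j$ is a function of one player's input and of earlier messages in $\T_j$. So $\X$ and $\bS$ are independent conditioned on $\T_j$. We show by induction that
\[
\M_j\text{ is $2j\eps$-uniform given }\T_j.
\]
This is clear for $j=0$, since $\T_0$ is empty.

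To pass from $j$ to $j+1$, let $\A$ be the input of the player who speaks at step $j$, and let $\B$ be the other input. Let $\W$ be the string that the main run reads at step $j+1$. Let $\Q$ consist of
\begin{itemize}
\item the step-$(j+1)$ messages of the rivals beaten by step $j$, and
\item the short blocks of all $t$ rivals, if $\W$ is the long block.
\end{itemize}
Then $\M_j$ is a function of $(\A,\T_j)$, while $\W$ and $\Q$ are functions of $(\B,\T_j)$. All messages together have $L-3\ell$ bits, and $H_\infty(\W)\geq L$. If $\W$ is the long block, its additional $tL$ bits of min-entropy pay for the short blocks in $\Q$. So Lemma~\ref{lem:step} applies, and
\begin{equation}\label{eq:step}
\M_{j+1}\text{ is $2(j+1)\eps$-uniform given }(\A,\T_j,\Q).
\end{equation}
These variables determine $\T_{j+1}$. Indeed, $(\A,\T_j)$ determines every step-$j$ message. The next message of a previously beaten rival is in $\Q$. The next message of a newly beaten rival is computed from its step-$j$ message and its short block, which is in $\Q$. This completes the induction.

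For $j=4a$, we have $\A=\bS$, and $\Q$ contains the outputs of all rivals. Thus \eqref{eq:step} is the required guarantee, with error $(8a+2)\eps=\eta$.
\end{proof}

\section{Putting the pieces together}\label{sec:together}

Let $k\geq\log^6n$. Take $a$, $D$ and $t=4w$ as in Section~\ref{sec:reduction}, and apply Lemma~\ref{lem:cb} with $\eta=D^{-4t}$. This gives $2aw\leq\ell=O(w\log n)$ and $L\leq d=O(w^3\log^2n)$. Let $w$ be the largest power of two for which $d\leq k/4$. Then
\[
w=\Omega\big((k/\log^2n)^{1/3}\big)=\Omega(k^{2/9}),\qquad\text{so}\qquad w=\omega(k^{1/5})\quad\text{and}\quad w=\omega(\log n).
\]
All hypotheses of Lemma~\ref{lem:reduction} now hold. Hence $\LRE:(\zo^n)^3\to\zo^\ell$ has discrepancy at most $2^{-w/10}$ at min-entropy $k$. It is explicit because there are only $D=n^{O(1)}$ rows. Let $f$ denote its first $m=\lceil k^{1/5}\rceil$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:lre}]
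By Fact~\ref{fact:disc}, $f$ is an LRE against $m$ bits of communication with error $2^{2m-w/10}\leq2^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Let $\Ext(x_1,\dots,x_N):=\bigoplus_{p<q<r}f(x_p,x_q,x_r)$. Choose three good sources $\X,\Y,\Z$, listed in order, and fix all the others. One term of the XOR is $f(\X,\Y,\Z)$, and every other term ignores at least one of these three sources. For nontrivial $\chi$, we can thus write
\[
\chi(\Ext)=\chi(f(\X,\Y,\Z))\,g_1(\Y,\Z)\,g_2(\X,\Z)\,g_3(\X,\Y)
\]
with $\pm1$-valued $g_j$. So $|\E[\chi(\Ext)]|\leq2^{-w/10}$ under every fixing. Fact~\ref{fact:xor} with $\mu=0$ bounds the error by $2^{m-w/10}\leq2^{-m}$.
\end{proof}

Finally, \cite{CG25} also states Theorem~\ref{thm:lre} for more than three parties. That version follows by using the three-source output as a hash key for the remaining sources.

\begin{theorem}[LREs against NOFs, general version]\label{thm:general}
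Let $N\geq3$, $k\geq\log^6n$ and $m=\lceil k^{1/5}/2^N\rceil$. There is an explicit $N$-source LRE for min-entropy $k$, with output length $m$ and error $2^{-m}$, against NOF protocols with $m$ bits of communication.
\end{theorem}
\begin{proof}
For $N=3$, truncate $f$ and apply Fact~\ref{fact:disc}. If $2^N\geq k^{1/5}$, then $m=1$ and every function has error at most $1/2$. So assume that $r:=N-3\geq1$ and $2^N<k^{1/5}$. In particular, $m\leq2k^{1/5}/2^N$.

Let $q:=2^{\lfloor w/20\rfloor}$, and read the first $2\log q$ bits of $\LRE(x,y,z)$ as a pair $(\alpha,\beta)\in\F_q^2$. For $v\in\zo^n$, let $P_v$ be the polynomial of degree less than $n$ whose coefficients are the bits of $v$. On input $(x,y,z,v_1,\dots,v_r)$, output the first $m$ bits of
\[
\beta\cdot P_{v_1}(\alpha)\cdots P_{v_r}(\alpha).
\]
Let $\Delta$ be the absolute expectation in the definition of discrepancy, for some choice of sources, $\chi$ and $g_1,\dots,g_N$. View $\chi$ as a nontrivial additive character of $\F_q$. Apply Fact~\ref{fact:cs}, duplicating the last $r$ sources to remove $g_4,\dots,g_N$. This gives
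\[
\Delta^{2^r}\leq\E_{v^0,v^1}\big|\E_{\X,\Y,\Z}[\chi(\beta P(\alpha))\,g_1'g_2'g_3']\big|,\qquad P:=\prod_{j=1}^r\big(P_{v_j^0}+P_{v_j^1}\big),
\]
where $g_1',g_2',g_3'$ are $[-1,1]$-valued and ignore $x,y,z$ respectively.

Except with probability $r2^{-k}$, the polynomial $P$ is nonzero. In that case, expand $(\alpha,\beta)\mapsto\chi(\beta P(\alpha))$ in the characters of $\F_q^2$. The constant coefficient is the fraction of $\F_q$ on which $P$ vanishes, which is at most $rn/q$. By Parseval and Cauchy--Schwarz, the absolute values of the other coefficients sum to at most $q$, and the discrepancy bound for $\LRE$ applies to each of their characters. Hence
\[
\Delta^{2^r}\leq r2^{-k}+rn/q+q2^{-w/10}\leq2^{-w/32}.
\]
So $\Delta\leq2^{-w/2^{N+2}}\leq2^{-3m}$, and Fact~\ref{fact:disc} finishes the proof.
\end{proof}

\begin{thebibliography}{BCGSZ26}
\small

\bibitem[BCDT19]{BCDT19} A. Ben-Aroya, G. Cohen, D. Doron, and A. Ta-Shma. Two-source condensers with low error and small entropy gap via entropy-resilient functions. In \emph{RANDOM}, 2019.

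\bibitem[BCGSZ26]{BCGSZ26} M. Ball, E. Chattopadhyay, M. Gurumukhani, R. Shaltiel, and Y. Zhao. Multiplicative and additive extractors for low entropy samplable sources under reduced assumptions. arXiv:2611.07829.

\bibitem[BNS92]{BNS92} L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 45(2), 1992.

\bibitem[CG21]{CG21} E. Chattopadhyay and J. Goodman. Improved extractors for small-space sources. In \emph{FOCS}, 2021.

\bibitem[CG25]{CG25} E. Chattopadhyay and J. Goodman. Leakage-resilient extractors against number-on-forehead protocols. arXiv:2506.12595.

\bibitem[CGG+20]{CGG20} E. Chattopadhyay, J. Goodman, V. Goyal, A. Kumar, X. Li, R. Meka, and D. Zuckerman. Extractors and secret sharing against bounded collusion protocols. In \emph{FOCS}, 2020.

\bibitem[CGGL20]{CGGL20} E. Chattopadhyay, J. Goodman, V. Goyal, and X. Li. Extractors for adversarial sources via extremal hypergraphs. In \emph{STOC}, 2020.

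\bibitem[CGL16]{CGL16} E. Chattopadhyay, V. Goyal, and X. Li. Non-malleable extractors and codes, with their many tampered extensions. In \emph{STOC}, 2016.

\bibitem[CGL21]{CGL21} E. Chattopadhyay, J. Goodman, and J.-J. Liao. Affine extractors for almost logarithmic entropy. In \emph{FOCS}, 2021.

\bibitem[CL16]{CL16} E. Chattopadhyay and X. Li. Explicit non-malleable extractors, multi-source extractors, and almost optimal privacy amplification protocols. In \emph{FOCS}, 2016.

\bibitem[Coh15]{Coh15} G. Cohen. Local correlation breakers and applications to three-source extractors and mergers. In \emph{FOCS}, 2015.

\bibitem[CS16]{CS16} G. Cohen and L. Schulman. Extractors for near logarithmic min-entropy. In \emph{FOCS}, 2016.

\bibitem[CZ19]{CZ19} E. Chattopadhyay and D. Zuckerman. Explicit two-source extractors and resilient functions. \emph{Ann. of Math.}, 189(3), 2019.

\bibitem[DG26]{DG26} D. Doron and J. Goodman. Low-error extractors. arXiv:2612.49346.

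\bibitem[DP07]{DP07} S. Dziembowski and K. Pietrzak. Intrusion-resilient secret sharing. In \emph{FOCS}, 2007.

\bibitem[Fei99]{Fei99} U. Feige. Noncryptographic selection protocols. In \emph{FOCS}, 1999.

\bibitem[FG13]{FG13} J. Ford and A. G\'al. Hadamard tensors and lower bounds on multiparty communication complexity. \emph{Comput. Complexity}, 22(3), 2013.

\bibitem[GUV09]{GUV09} V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.

\bibitem[KMS19]{KMS19} A. Kumar, R. Meka, and A. Sahai. Leakage-resilient secret sharing against colluding parties. In \emph{FOCS}, 2019.

\bibitem[Li13]{Li13} X. Li. Extractors for a constant number of independent sources with polylogarithmic min-entropy. In \emph{FOCS}, 2013.

\bibitem[Li15]{Li15} X. Li. Three-source extractors for polylogarithmic min-entropy. In \emph{FOCS}, 2015.

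\bibitem[Li26]{Li26} X. Li. Asymptotically optimal two source extractors for arbitrary constant entropy rate. arXiv:2611.32086.

\end{thebibliography}

\end{document}
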